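\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cell}{\mathcal{C}}
\newcommand{\Abar}{\bar A}
\newcommand{\fsum}{\sideset{}{'}\sum}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\avg}{avg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Open Question}
\numberwithin{equation}{section}

\title{The Cohn--Elkies bound for packings of ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cohn--Elkies bound concerns packings of congruent balls. We prove that in
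dimensions $8$ and $24$, where it is attained, it holds without any loss for
packings of ellipsoids of different shapes, sizes and orientations, provided
that the ellipsoids come from a compact family and vary slowly from place to
place. In particular, no packing of nearly round ellipsoids of nearly equal
size is denser than the $E_8$ or Leech packing. In dimension $3$, by contrast,
arbitrarily round ellipsoids can beat the densest sphere packing.
\end{abstract}

\maketitle

\section{Introduction}

The linear programming bound of Cohn and Elkies \cite{CE}, which Cohn \cite{C}
reproved using theta series, assumes that all the bodies in a packing are
balls of the same size. In this paper we weaken that assumption while keeping
the conclusion.

Let $B\subset\R^n$ be the ball of diameter $1$ about the origin, let
$\Delta_n$ be the optimal sphere packing density, and set
$\widehat f(k)=\int f(x)e^{2\pi\ii k\cdot x}\,dx$. The bound reads as follows.

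\begin{theorem}[Cohn and Elkies]\label{ce}
If $f\colon\R^n\to\R$ is a Schwartz function with $f(x)\le0$ for $|x|\ge1$,
$\widehat f\ge0$ and $\widehat f(0)>0$, then
$\Delta_n\le\vol(B)f(0)/\widehat f(0)$.
\end{theorem}

Equality is attainable for $n=1$, for $n=8$ \cite{V}, for $n=24$ \cite{CKMRV},
and, according to the recent preprint \cite{O}, for $n=2$. For large $n$ it is
not, since Zubrilina \cite{Z} has improved the bound by an exponential factor.

Every ellipsoid can be written uniquely as $E(y,A)=y+AB$ with $A$ symmetric and
positive definite. Our main result is the following.

\begin{theorem}\label{main}
Let $n=8$ or $n=24$, and let $M\ge1$. There is an $\varepsilon>0$ with the
following property. Suppose that the ellipsoids $E(y_i,A_i)$ have disjoint
interiors, and that
\begin{enumerate}
\item all eigenvalues of all the $A_i$ lie in $[1/M,M]$, and
\item $\|A_i-A_j\|\le\varepsilon$ whenever $|y_i-y_j|\le1/\varepsilon$.
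\end{enumerate}
Then their upper density obeys the bound of Theorem~\ref{ce}. That is, it is
at most $\pi^4/384$ if $n=8$, and at most $\pi^{12}/12!$ if $n=24$.
\end{theorem}

Distant ellipsoids in such a packing may be very different from each other and
from a ball. The simplest special case is this one.

\begin{corollary}\label{round}
For $n=8$ and $n=24$ there is an $\varepsilon>0$ such that every packing of
ellipsoids with all semi-axes in $[1,1+\varepsilon]$ has upper density at most
$\Delta_n$. In particular, the optimal packing density of any one such
ellipsoid, with rotations allowed, is exactly $\Delta_n$.
\end{corollary}

In every dimension, conditions (1) and (2) give the bound $\Delta_n+o(1)$ as
$\varepsilon\to0$, because the ellipsoids in a cube of side
$\varepsilon^{-1/2}$ can be shrunk slightly to translates of a single one. Thus
the extension of Theorem~\ref{ce} is automatic when that theorem is not sharp.
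The problem lies in the sharp cases, where no loss can be absorbed.

Bezdek and Kuperberg \cite{BK} showed that for every $n\ge3$ there are packings
of congruent ellipsoids with density greater than $\Delta_n$, so condition~(2)
cannot be dropped. Donev, Stillinger, Chaikin and Torquato \cite{DSCT} found
such packings in $\R^3$ with ellipsoids arbitrarily close to a ball, by
shearing the layers of the face-centered cubic packing in alternating
directions. Hence Corollary~\ref{round} is false for $n=3$. The layers of $E_8$
can also be sheared at no cost to first order, so our proof has to work to
second order.

The closest positive results known to us are planar: Blind \cite{Bl} and
G.~Fejes T\'oth \cite{FT} proved that discs of sufficiently similar radii
cannot beat the hexagonal packing. Versions of Theorem~\ref{ce} with positive
definite kernels depending on the size or orientation of the bodies are due to
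de Laat, Oliveira and Vallentin \cite{LOV} and to Oliveira and Vallentin
\cite{OV}. We start from a kernel of that kind, but do not impose their sign
condition. Stability of the $E_8$ and Leech packings among congruent balls was
studied by B\"or\"oczky, Radchenko and Ramos \cite{BRR}.

Section~\ref{root} writes the density deficit as a non-negative quantity plus
an error that is quadratic in the variation of the shapes.
Section~\ref{rigid} shows that a counterexample would be crystalline at most
places. Section~\ref{second} computes the second variation at the crystal, and
Section~\ref{limit} completes the proof by a limiting argument modeled on
Tartar's $H$-measures \cite{T}. The proof uses compactness and gives no value
for $\varepsilon$; Section~\ref{open} discusses what remains open.

\section{A square root of the auxiliary function}\label{root}

From now on $n\in\{8,24\}$, and constants may depend on $n$ and $M$. Let
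$\Lambda$ be the $E_8$ or Leech lattice, scaled to have minimal length $1$. Let
$V$ be its covolume, so that $\Delta_n=\vol(B)/V$, and let $\Phi$ be its set of
minimal vectors. We need three standard facts (see \cite{SPLAG,DGS,Ven}).
\begin{enumerate}
\item[(L1)] The set $\Phi$ generates $\Lambda$, and the covering radius of
$\Lambda$ is $1/\sqrt2$.
\item[(L2)] Each non-empty shell of $\Lambda$ is a spherical $7$-design. In
particular, a symmetric matrix $S$ with $e\cdot Se=0$ for all $e\in\Phi$ is
zero.
\item[(L3)] For $e\in\Phi$, there are $56$ or $4600$ vectors $e'\in\Phi$ with
$e\cdot e'=1/2$, according as $n=8$ or $24$. Their projections to $e^\perp$
form a spherical $2$-design.
\end{enumerate}
For $e,e'$ as in (L3), we call $\{\pm e,\pm e',\pm(e-e')\}$ a \emph{hexagon}.
The hexagons containing a given $e$ span $\R^n$.

Let $f$ be the radial Schwartz function constructed in \cite[Sections 4--5]{V}
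or \cite[Sections 2--4]{CKMRV}, rescaled to match $\Lambda$. It has the
following properties. We have $f(0)=V$ and $\widehat f(0)=V^2$. For $|x|\ge1$
we have $f(x)\le0$, with equality exactly when $|x|$ is the length of a vector
of $\Lambda$. The function $\widehat f$ is non-negative, vanishes on
$\Lambda^*\setminus\{0\}$, and is real analytic in the radius $r$. For large
$r$,
\[
\widehat f(r)=\sin^2(cr^2)L(r^2),
\]
where $c>0$ and $L$ is the Laplace transform of a non-negative function.

Set $\kappa=-f'(1)$. The zeros of $\widehat f$, and those of $f$ beyond
radius $1$, are multiple. Hence differentiating the Poisson summation formula
for $\sum_\lambda f(t\lambda)$ at $t=1$ gives
\begin{equation}\label{kappa}
\kappa\,|\Phi|=nV.
\end{equation}

\begin{lemma}\label{sqrt}
There is a real radial Schwartz function $a$ with $a*a=f$, $\int a=V$, and
$\sum_{\lambda\in\Lambda}a(x-\lambda)=1$ for all $x$.
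\end{lemma}

\begin{proof}
As a function of $r\in\R$, $\widehat f$ is even, analytic, non-negative, and
positive at $0$. It therefore has an even analytic square root $\widehat a$
with $\widehat a(0)=V$. For large $r$ we have
$\widehat a(r)=\pm\sin(cr^2)\sqrt{L(r^2)}$. The function $L$ decreases rapidly,
because it is monotone and $\widehat f$ is a Schwartz function. Each ratio
$|L^{(j)}|/L$ is non-increasing, being a moment of an exponentially tilted
measure, so all derivatives of $\sqrt L$ are $O(\sqrt L)$ at infinity. Thus
$\widehat a$ is a radial Schwartz function. The last assertion is Poisson
summation.
\end{proof}

Consider a periodic family of ellipsoids $E_i=E(y_i,A_i)$, whose period lattice
has covolume $\Omega$. Sums over $i$ are taken modulo periods, and sums over
$j$ run over the whole family. Define
\[
a_i(x)=a\big(A_i^{-1}(x-y_i)\big),\qquad W=\sum_ja_j,\qquad
K_{ij}=\int_{\R^n}a_ia_j,\qquad D=\Omega-V\sum_i\det A_i.
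\]
A packing has density $\Delta_n(1-D/\Omega)$, so our goal is $D\ge0$. Since $a$
is radial, the assignment $E_i\mapsto a_i$ commutes with affine maps. So does
the tiling of space by the cells
\[
\cell_i=\big\{x:|A_i^{-1}(x-y_i)|\le|A_j^{-1}(x-y_j)|\text{ for all }j\big\}.
\]
Because $\int a_i=K_{ii}=V\det A_i$, integrating $(W-1)^2$ over a period gives
\begin{equation}\label{identity}
D=\sum_iH_i,\qquad\text{where}\qquad
H_i=\int_{\cell_i}(W-1)^2-\sum_{j\ne i}K_{ij}.
\end{equation}
This identity does not require the ellipsoids to be disjoint.

We have $K_{ij}=K(y_j-y_i;A_i,A_j)$, where
$K(z;A,A')=\int a(A^{-1}x)\,a(A'^{-1}(x-z))\,dx$. This function is smooth, is
symmetric in $A$ and $A'$, and decreases rapidly in $z$ along with its
derivatives. Taylor expansion about $\Abar=(A+A')/2$ shows that for every $N$,
\begin{equation}\label{kernel}
K(z;A,A')=\det\Abar\; f(\Abar^{-1}z)+O_N\big(\|A-A'\|^2(1+|z|)^{-N}\big).
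\end{equation}
If $E(0,A)$ and $E(z,A')$ do not overlap, then $|\Abar^{-1}z|\ge1$, because
$2\Abar B\subseteq AB+A'B$. In a packing, the main term of $K_{ij}$ for
$j\ne i$ can therefore be written as $-F_{ij}$ with $F_{ij}\ge0$. Put
\[
P_i=\int_{\cell_i}(W-1)^2+\sum_{j\ne i}F_{ij},\qquad
Z_i=\sum_j\frac{\|A_i-A_j\|^2}{(1+|y_i-y_j|)^{2n+5}},
\]
and $P=\sum_iP_i$, $Z=\sum_iZ_i$. Under conditions (1) and (2) of
Theorem~\ref{main},
\begin{equation}\label{HPZ}
P_i\ge0,\qquad H_i=P_i+O(Z_i),\qquad Z_i=O(\varepsilon^2).
\end{equation}
We will prove that the error $O(Z)$ never outweighs $P$.

\begin{theorem}\label{periodic}
There are $\varepsilon>0$ and $c>0$ such that $D\ge cZ$ for every periodic
packing satisfying conditions \textup{(1)} and \textup{(2)}.
\end{theorem}

The proof occupies the next three sections.

\begin{proof}[Proof of Theorem~\ref{main}, given Theorem~\ref{periodic}]
If the upper density exceeds $\Delta_n$, then there are arbitrarily large cubes
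in which the density exceeds $\Delta_n$ by a fixed amount. Keep the ellipsoids
contained in one such cube and repeat them periodically, leaving corridors of
width $2/\varepsilon$ between the copies. Conditions (1) and (2) persist, and
$D<0$ if the cube is large enough.
\end{proof}

If $D=0$ in Theorem~\ref{periodic}, then $Z=0$ and hence $P=0$. The next lemma,
a variant of the uniqueness argument in \cite[Section 8]{CE}, shows that the
packing is then an affine image of the lattice packing.

\begin{lemma}\label{unique}
Suppose $0\in Y\subset\R^n$, all distances in $Y$ are lengths of vectors of
$\Lambda$, and $\sum_{y\in Y}a(x-y)=1$ for all $x$. Then $Y$ is the image of
$\Lambda$ under an orthogonal map.
\end{lemma}

\begin{proof}
Integration over large balls shows that $Y$ has $1/V$ points per unit volume.
The set $V^{-1/n}Y$ has even squared distances, so it generates an even
lattice. That lattice has covolume at least $1$ and contains a set with one
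point per unit volume. Hence it is unimodular, and $V^{-1/n}Y$ has full density
in it. Every lattice vector is then a difference of two points of $V^{-1/n}Y$,
so there are no roots when $n=24$. By the classification of even unimodular
lattices \cite{SPLAG}, we may assume $Y\subseteq\Lambda$. Convolving the
hypothesis with $a$ gives $\sum_{y\in Y}f(x-y)=V$, which would fail at any
$x\in\Lambda\setminus Y$.
\end{proof}

\section{Local rigidity}\label{rigid}

Fix a periodic packing satisfying (1) and (2). For an invertible affine map
$\varphi$, write $\varphi^{-1}E_j=E(y_j',A_j')$. Call $\varphi$
\emph{$(r,\delta)$-accurate} if every pair $(y_j',A_j')$ with $|y_j'|\le r$ is
within $\delta$ of $(\lambda,I)$ for some $\lambda\in\Lambda$, and every
$(\lambda,I)$ with $\lambda\in\Lambda$ and $|\lambda|\le r$ is within $\delta$
of some $(y_j',A_j')$. For small $\delta$, this labels the nearby ellipsoids by
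distinct lattice points.

Among the maps $x\mapsto y_i+A_iOx$ with $O$ orthogonal, choose one that is
$(5,\delta)$-accurate with $\delta$ minimal, making the choice periodic in $i$.
Set $\tau_i=\min(\delta,1)$. The compositions of this map with the elements of
$\Aut\Lambda$ are the \emph{frames} at $i$. Finally, let
\[
\tau_i(r)=\max\{\tau_j:|y_j-y_i|\le r\}.
\]

\begin{lemma}\label{chain}
There are constants $C_0,c_0>0$ with the following property. Let $\varphi$ be a
frame at $i$, let $r\ge1$, and suppose $\tau=\tau_i(C_0r)\le c_0/r^2$. Then
$\varphi$ is $(r,C_0r^2\tau)$-accurate. Moreover, for each $\lambda\in\Lambda$
with $|\lambda|\le r$ there is a unique frame, denoted $\varphi+\lambda$, such
that $\varphi^{-1}\circ(\varphi+\lambda)$ is within $C_0r^2\tau$ of translation
by $\lambda$.
\end{lemma}

\begin{proof}
First let $|\lambda|\le3$, and let $\varphi'$ be a frame at the ellipsoid
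labeled $\lambda$. Then $\varphi^{-1}\varphi'$ has translation part
$\lambda+O(\tau)$, and its linear part $G$ is within $O(\tau)$ of an orthogonal
map. The ellipsoids labeled by $\Phi$ in $\varphi'$ also have labels in
$\varphi$, so $G$ maps $\Phi$ to within $O(\tau)$ of $\Phi$. The induced map
$\Phi\to\Phi$ preserves inner products, because these take only finitely many
values. It thus comes from an automorphism of $\Lambda$, and after changing
$\varphi'$ we have $G=I+O(\tau)$.

Given $x$ with $|x|\le r$, (L1) provides a lattice path from $0$ to a lattice
point nearest $x$, which has $O(r)$ steps of length at most $3$ and stays near
the segment $[0,x]$. Composing the transition maps along the path gives an
error $O(r\tau)$ in the linear part and $O(r^2\tau)$ in the translation part.
The last frame is $(5,\tau)$-accurate, which yields the required accuracy near
$x$. Uniqueness holds because distinct frames are uniformly separated.
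\end{proof}

For the same reason, $(\varphi+\lambda)+\mu=\varphi+(\lambda+\mu)$ as long as
the $\tau_j$ are small enough on a large enough ball. For functions on
$\Lambda$, write $\partial_\mu u(\lambda)=u(\lambda+\mu)-u(\lambda)$. Fix a
basis $b_1,\dots,b_n$ of $\Lambda$, and define the matrix $\nabla u(\lambda)$
by $\nabla u(\lambda)b_l=\partial_{b_l}u(\lambda)$.

We will use an elementary fact about linear functionals that depend on finitely
many values of a function on $\Lambda$. If one of them vanishes on the common
kernel of a family of others, then it is a finite linear combination of that
family. Indeed, the space of all functions is the algebraic dual of the space
of such functionals.

\begin{lemma}\label{linear}
There is an $r_0\ge6$ such that for every $u\colon\Lambda\to\R^n$ with
$u(0)=0$, the antisymmetric part $G$ of $\nabla u(0)$ satisfies
\[
\max_{|\lambda|\le6}|u(\lambda)-G\lambda|
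=O\Big(\max_{|\lambda|\le r_0,\ e\in\Phi}|e\cdot\partial_eu(\lambda)|\Big).
\]
\end{lemma}

\begin{proof}
It suffices to show that if $e\cdot\partial_eu=0$ everywhere for all $e\in\Phi$,
then $u$ is an infinitesimal isometry. Restrict $u$ to a coset of the planar
lattice generated by a hexagon, and project its values to that plane. Since
triangles are rigid, the result is affine. Thus $\partial_e^2u$ is orthogonal
to every hexagon containing $e$, and so it is zero. By (L1), $u$ is a
polynomial. By (L2), the derivative of its top-degree homogeneous part is
antisymmetric everywhere. This forces $u$ to be affine with antisymmetric
linear part.
\end{proof}

\begin{proposition}\label{defects}
There is a constant $C_1$ such that for all sufficiently small $\varepsilon$,
\[
\sum_i\tau_i^2=O(P+Z)\qquad\text{and}\qquad
\sum_i(\tau_i-C_1\varepsilon)_+=O(P).
\]
\end{proposition}

\begin{proof}
Fix $R$ large compared with $C_0r_0$ and the lengths of the $b_l$. Let $d_i$ be
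the maximum of $\|A_i-A_j\|$ over $|y_j-y_i|\le R$, so that
$d_i\le\varepsilon$ and $d_i^2=O(Z_i)$. For $R'\ge R$, to be chosen below, let
$P_i'$ be the sum of the $P_j$ with $|y_j-y_i|\le R'$. Let $\eta>0$ be small.

Suppose first that $\tau=\tau_i(R)\le\eta$. In a frame at $i$, the ellipsoid
labeled $\lambda$ has center $\lambda+u(\lambda)$ with $u(\lambda)=O(\tau)$,
and its matrix is $I+O(d_i)$. For the pair labeled $\lambda$ and $\lambda+e$,
where $|\lambda|\le r_0$ and $e\in\Phi$, we have
\[
|\Abar^{-1}z|-1=e\cdot\partial_eu(\lambda)+O(d_i+\tau^2).
\]
The left side is non-negative, and it is $O(P_i')$ because $\kappa>0$. Apply
Lemma~\ref{linear} and rotate the frame by $\exp G$. This gives
\[
\tau_i\le C_2\big(d_i+P_i'+\eta\,\tau_i(R)\big),
\]
with $C_2$ independent of $\eta$ and $R'$.

Next, we claim that $\tau_i(R)>\eta$ implies $P_i'\ge c(\eta)>0$, provided $R'$
is large and $\varepsilon$ is small in terms of $\eta$. Otherwise there is a
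sequence of examples with $\varepsilon\to0$, $R'\to\infty$ and $P_i'\to0$.
After applying $x\mapsto A_i^{-1}(x-y_i)$, a subsequence converges locally to a
packing of translates of $B$. Every bounded set is covered by cells whose
centers are at bounded distance, so the limiting centers satisfy the hypotheses
of Lemma~\ref{unique}. Then $\tau_i(R)\to0$, a contradiction.

Since $\tau_i\le1$, in both cases
\[
\tau_i\le C_3\big(d_i+\min(P_i',1)\big)+C_2\eta\,\tau_i(R),
\]
where $C_3$ depends on $\eta$. If $C_2\eta\le1/2$ and $C_1=2C_3$, it follows
that
\[
(\tau_i-C_1\varepsilon)_+\le C_3P_i'+C_2\eta\,(\tau_i(R)-C_1\varepsilon)_+.
\]
Square the first of these two inequalities, and sum each over $i$. A ball of
radius $R$ contains a bounded number of centers, so for small $\eta$ the terms
involving $\tau_i(R)$ are absorbed by the left sides.
\end{proof}

\section{The second variation}\label{second}

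A \emph{field} is a pair $X=(u,s)$ of functions on $\Lambda$, where $u$ takes
values in $\C^n$ and $s$ in the complex symmetric matrices. A real field
describes the deformation $E(\lambda+tu(\lambda),I+ts(\lambda))$ of the lattice
packing. Write $T_\mu X=X(\cdot+\mu)$ and $\sym G=(G+G^T)/2$. The fields
$(b+G\lambda,\sym G)$ come from affine maps, and we call them \emph{trivial}.
To first order, the gap between the ellipsoids at $0$ and $e\in\Phi$ is $t$
times
\[
\gamma_e(X)=e\cdot\big(u(e)-u(0)\big)-\tfrac12\,e\cdot\big(s(0)+s(e)\big)e.
\]
We call $X$ a \emph{flex} if $\gamma_e(T_\mu X)=0$ for all $e$ and $\mu$.

For $\lambda\in\Lambda\setminus\{0\}$, set
\begin{equation}\label{psi}
\psi_\lambda(z;A,A')=-K(z;A,A')
-\mathbf 1_\Phi(\lambda)\,\kappa\det\Abar\;\big(|\Abar^{-1}z|-1\big).
\end{equation}
By \eqref{kernel}, $\psi_\lambda$ and its first derivatives vanish at every
point $(G\lambda;A,A)$ with $A^2=GG^T$. Let $q_\lambda(X)$ be the coefficient
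of $t^2$ in $\psi_\lambda$ along any smooth curve through $(\lambda;I,I)$ with
tangent vector $(u(\lambda)-u(0);s(0),s(\lambda))$. The first variation of $W$
is
\[
U_X(x)=-\sum_\lambda\nabla a(x-\lambda)\cdot
\big(u(\lambda)+s(\lambda)(x-\lambda)\big).
\]
Let $\cell$ be the Voronoi cell of $\Lambda$. For real fields of polynomial
growth, define
\[
q(X)=\int_\cell U_X^2+\sum_{\lambda\ne0}q_\lambda(X),\qquad
g(X)=\frac\kappa8\sum_{e\in\Phi}\big|\big(s(e)e-s(0)e\big)_\perp\big|^2,
\]
where $\perp$ denotes the component orthogonal to $e$. Thus $q$ is the
quadratic part of $H_i$ once the gaps are removed. We will see that $g$ is a
lower bound for the contribution of the gaps.

Adding a trivial field changes neither form. For $q_\lambda$ this is because
trivial fields are tangent to a manifold of critical points of $\psi_\lambda$,
and for $U_X$ it is because $W=1$ for every affine image of the lattice
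packing. We extend all real quadratic forms to complex fields as Hermitian
forms.

Two kinds of flexes will matter. The first are the flexes that are
\emph{waves}, that is, fields $(-\ii v,S)e^{\ii k\cdot\lambda}$ with
$k\in\R^n\setminus2\pi\Lambda^*$. For $E_8$, examples arise by taking $k$
parallel to some $w\in\Phi$, $v\perp w$, and $S$ a suitable multiple of
$\sym(vw^T)$. These are the shears mentioned in the introduction.

\begin{proposition}\label{waves}
If a non-zero wave $X$ is a flex, then $q(X)=0$ and $g(X)>0$.
\end{proposition}

\begin{proof}
Consider first any real periodic field. For $e\in\Phi$ put
$\bar s=(s(0)+s(e))/2$ and $\omega=u(e)-u(0)-\bar se$. Along the deformation,
\begin{equation}\label{gap2}
|\Abar^{-1}z|-1=t\,e\cdot\omega
+t^2\big(\tfrac12|\omega_\perp|^2-\bar se\cdot\omega\big)+O(t^3).
\end{equation}
Compare the coefficients of $t^2$ in \eqref{identity}, using \eqref{kappa} and
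\eqref{psi}. We find that $q/V$ and
\[
\tfrac12\big(\tr s(0)^2-(\tr s(0))^2\big)+n\avg_{e\in\Phi}
\big(\bar se\cdot\omega-\tfrac12|\omega_\perp|^2-(e\cdot\omega)\tr\bar s\big)
\]
have the same average over the translates of the field. Hence their Hermitian
extensions agree on periodic waves, and by continuity in $k$ on all waves.

For a wave, let $\theta=k\cdot e/2$, $\alpha=\sin\theta$ and
$\beta=\cos\theta$. Up to the common factor $e^{\ii\theta}$, we have
$\bar s=\beta S$ and $\omega=2\alpha v-\beta Se$. The forms $q$ and $g$ and the
flex condition $e\cdot\omega=0$ all have real coefficients in $(v,S)$, so we
may assume that $v$ and $S$ are real. Then
\begin{equation}\label{qwave}
q(X)/V=\tfrac12\big(\tr S^2-(\tr S)^2\big)
+n\avg_{e\in\Phi}\big(\beta(Se)_\perp\cdot\omega-\tfrac12|\omega|^2\big).
\end{equation}

We reduce this expression to dimension two. By (L3), an inner product in
$e^\perp$ is $n-1$ times the average inner product of the projections to the
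planes $\Pi$ of the hexagons containing $e$. If $S_\Pi$ is the compression of
$S$ to $\Pi$, then (L3) and (L2) also give
\[
\avg_\Pi\det S_\Pi=\avg_e\frac{(e\cdot Se)\tr S-|Se|^2}{n-1}
=\frac{(\tr S)^2-\tr S^2}{n(n-1)}.
\]
In each hexagon choose $e_1,e_2,e_3$ with sum zero, and set
$\nu_1=(e_2-e_3)/\sqrt3$, and so on cyclically. Write
$\sigma_m=e_m\cdot Se_m$ and $\rho_m=\nu_m\cdot Se_m$, so that
$3\det S_\Pi=\sum_m(\sigma_m^2-3\rho_m^2)$. Then \eqref{qwave} equals
$-\frac{n(n-1)}6\avg_\Pi\mathcal E$, where
\[
\mathcal E=\sum_{m=1}^3\Big(\sigma_m^2-3\alpha_m^2\rho_m^2
+4\alpha_m^2(\nu_m\cdot v)^2-8\alpha_m\beta_m\rho_m(\nu_m\cdot v)\Big).
\]
The flex condition says that $\sigma_m=\alpha_mc_m$ and
$2e_m\cdot v=\beta_mc_m$ for some real $c_m$. Since
$\rho_1=(\sigma_3-\sigma_2)/\sqrt3$, the term $m=1$ of $\mathcal E$ is
\begin{multline*}
\alpha_1^2c_1^2-\alpha_1^2(\alpha_2c_2-\alpha_3c_3)^2
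+\tfrac13\alpha_1^2(\beta_2c_2-\beta_3c_3)^2\\
+\tfrac43\alpha_1\beta_1(\alpha_2c_2-\alpha_3c_3)(\beta_2c_2-\beta_3c_3).
\end{multline*}
Let $\delta=\cos(\theta_2-\theta_3)$. From $\theta_1+\theta_2+\theta_3=0$ we get
\[
\alpha_2^2+\alpha_3^2=1-\beta_1\delta,\qquad
\alpha_2\beta_2+\alpha_3\beta_3=-\alpha_1\delta,\qquad
\beta_1-\delta=-2\alpha_2\alpha_3.
\]
Thus the coefficient of $c_1^2$ in $\mathcal E$ is
$-\frac23\beta_1\alpha_2\alpha_3$, and that of $c_2c_3$ is
$\frac23\alpha_1^2\delta$. In other words,
\[
\mathcal E=-\tfrac23(\beta_1c_1+\beta_2c_2+\beta_3c_3)
(\alpha_2\alpha_3c_1+\alpha_3\alpha_1c_2+\alpha_1\alpha_2c_3).
\]
The first factor is $2(e_1+e_2+e_3)\cdot v=0$, and hence $q(X)=0$.

Now suppose $g(X)=0$. Then each $e\in\Phi$ with $\alpha\ne0$ is an eigenvector
of $S$. Such an $e$ exists by (L1). In any hexagon containing it, at least two
of the $\alpha_m$ are non-zero, so $S$ acts on its plane as a scalar $\sigma$.
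If $\sigma\ne0$, then $c_m=\sigma/\alpha_m$ for all $m$, and so
$\sum\cot\theta_m=0$. That is impossible, because
$(\sum\cot\theta_m)^2=2+\sum\cot^2\theta_m$. Thus $S$ vanishes on the plane,
and the flex condition makes $v$ orthogonal to it. These planes span $\R^n$, so
$X=0$.
\end{proof}

This computation distinguishes our lattices from the face-centered cubic
lattice. There, the four projections in (L3) form a rectangle that is not a
square, so they are not a $2$-design.

The second kind of flex corresponds to $k=0$. Given a symmetric bilinear map
$\Gamma\colon\R^n\times\R^n\to\R^n$, write $\Gamma_x=\Gamma(x,\cdot)$, and
define the \emph{quadratic field}
\[
X_\Gamma=\big(\tfrac12\Gamma(\lambda,\lambda),\ \sym\Gamma_\lambda\big).
\]
For $p\in\{0,1\}$ and an orthonormal basis $x_1,\dots,x_n$, set
\[
N_p(\Gamma)=\sum_{l=1}^n\Big(p\,(\tr\Gamma_{x_l})^2
+(1-p)\tr\Gamma_{\Gamma(x_l,x_l)}-\tr\big(\Gamma_{x_l}^2\big)\Big).
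\]

\begin{proposition}\label{quadratic}
There is a real constant $c_1$ such that
\[
(q+g)(X_\Gamma)=\frac\kappa8\sum_{e\in\Phi}\big|(\Gamma_e^Te)_\perp\big|^2
+c_1N_1(\Gamma).
\]
The sum over $\Phi$ vanishes only if $\Gamma(x,y)=(x\cdot y)\ell$ for some
$\ell\in\R^n$, and in that case $N_0(\Gamma)=(n-1)|\ell|^2$.
\end{proposition}

\begin{proof}
Let $u(x)=\Gamma(x,x)/2$ and $\Psi(x)=x+tu(x)$. We compute each $q_\lambda$
along the family of ellipsoids $\Psi(\lambda)+(I+t\Gamma_\lambda)B$, whose
tangent is $X_\Gamma$. The ellipsoid at $0$ stays fixed. With
$s=\sym\Gamma_e$, the ellipsoid at $e\in\Phi$ has matrix
\[
I+ts+\tfrac12t^2(\Gamma_e\Gamma_e^T-s^2)+O(t^3).
\]
Including this second-order term in \eqref{gap2} gives
\[
|\Abar^{-1}z|-1=\tfrac18t^2\big(|(se)_\perp|^2-|(\Gamma_e^Te)_\perp|^2\big)
+O(t^3).
\]
Let $K_\lambda^{(2)}$ be the coefficient of $t^2$ in the kernel between the
ellipsoids at $0$ and $\lambda$, so that $K_0^{(2)}=0$. For the formula, it
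remains to show that $\int_\cell U_X^2-\sum_\lambda K^{(2)}_\lambda$ is a fixed
multiple of $N_1(\Gamma)$.

The map $\Psi$ is a diffeomorphism on a ball of radius comparable to $1/|t|$,
so we may use it to change variables when computing Taylor coefficients. With
$z=x-\lambda$, the kernel becomes the integral over $x$ of the product of
\begin{align*}
a(\Psi(x))\det(I+t\Gamma_x)&=a(x)+t\big(h(x)+a(x)\tr\Gamma_x\big)+\cdots
\qquad\text{and}\\
a\big(z+t(I+t\Gamma_\lambda)^{-1}u(z)\big)&=a(z)+th(z)
+t^2\big(\tfrac12\nabla^2a(u,u)-\nabla a\cdot\Gamma_\lambda u\big)(z)+\cdots,
\end{align*}
where $h=\nabla a\cdot u$. The second expansion shows that
$U_X(x)=\sum_\lambda h(x-\lambda)$.

Now sum over $\lambda$. The coefficient of $t^2$ in the first factor has
integral zero and is multiplied by $\sum_\lambda a(z)=1$, so it contributes
nothing. The products $h(x)h(z)$ contribute $\int_\cell U_X^2$. In the
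remaining terms take $z$ as the variable of integration, and use
$\sum_\lambda a(z+\lambda)=1$ together with
\[
\int\nabla^2a(u,u)\,dz=-\int\nabla a\cdot(\Gamma_z+\tr\Gamma_z)u\,dz.
\]
With $w(z)=\sum_\lambda(z+\lambda)a(z+\lambda)-z/2$, the result is
\[
\int_\cell U_X^2-\sum_\lambda K^{(2)}_\lambda
=\int\nabla a(z)\cdot\big(\Gamma_{w(z)}-\tr\Gamma_{w(z)}\big)u(z)\,dz.
\]

The right side is determined by the tensor
$\int w\otimes\nabla a\otimes z\otimes z\,dz$. The contribution of each
$\lambda$ to this tensor is $O(n)$-equivariant in $\lambda$, so on each sphere
it is a polynomial in $\lambda$ of degree at most $4$. By (L2), the tensor is
$O(n)$-invariant. It is also symmetric in its last three indices, and hence is
a multiple of the fourth moment tensor of the unit sphere. The formula follows,
because
\[
\avg_{|e|=1}\,e\cdot(\Gamma_e-\tr\Gamma_e)\Gamma(e,e)
=-\frac{2N_1(\Gamma)}{n(n+2)}.
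\]

Finally, suppose the sum over $\Phi$ vanishes. Its summand is a polynomial of
degree at most $6$ in $e$, so by (L2) the vector $\Gamma_x^Tx$ is parallel to
$x$ for every $x$. Being quadratic in $x$, it equals $(\ell\cdot x)x$ for some
$\ell$. Then $x\cdot\Gamma(y,z)-(x\cdot\ell)(y\cdot z)$ is antisymmetric in
$x,y$ and symmetric in $y,z$, and so it is zero. Thus $\Gamma_x=\ell x^T$, which
gives $N_0(\Gamma)=n|\ell|^2-|\ell|^2$.
\end{proof}

\section{Passage to the limit}\label{limit}

If $Z=0$, then $D=P\ge0$. So if Theorem~\ref{periodic} is false, there is a
sequence of periodic packings with
\begin{equation}\label{contra}
\varepsilon\to0,\qquad Z>0,\qquad\limsup D/Z\le0.
\end{equation}
All limits in this section are taken along this sequence or a subsequence. The
idea is that, after division by $\sqrt Z$, the local distortions of these
packings behave like a mixture of the flexes of Section~\ref{second}.

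By \eqref{HPZ} we have $P=O(Z)$, and Proposition~\ref{defects} gives
\begin{equation}\label{sums}
\sum_i\tau_i^2=O(Z),\qquad\sum_i(\tau_i-C_1\varepsilon)_+=O(Z).
\end{equation}
Call $i$ \emph{bad} if $\tau_i>\sqrt\varepsilon$, and \emph{$r$-interior} if no
bad center lies within distance $r$ of $y_i$. By \eqref{sums}, only
$O_r(Z/\sqrt\varepsilon)$ indices fail to be $r$-interior. Hence, for fixed $r$,
\begin{equation}\label{boundary}
\sum_{i\text{ not $r$-interior}}\big(Z_i+\min(\tau_i^2,\varepsilon)
\mathbf 1_{i\text{ not bad}}\big)=o(Z).
\end{equation}
Indeed, $Z_i=O(\varepsilon^2)$, and if $i$ is not bad then
$\tau_i^2\le2C_1^2\varepsilon^2+2\sqrt\varepsilon\,(\tau_i-C_1\varepsilon)_+$.

Let $\varphi$ be a frame at a sufficiently interior index $i$, and let
$y(\varphi)=y_i$. Define $G_\varphi$ by
$G_\varphi b_l=y(\varphi+b_l)-y(\varphi)$, and set
$J_\varphi=|\det G_\varphi|$. These numbers are bounded above and below. In the
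coordinates given by $x\mapsto y_i+G_\varphi x$, write the ellipsoid belonging
to $\varphi+\lambda$ as $E(\lambda+u(\lambda),I+s(\lambda))$. This defines a
field $X_\varphi$ on a large ball, with $u(0)=u(b_1)=\dots=u(b_n)=0$. Whenever
Lemma~\ref{chain} applies at a radius $\rho\ge\max_l|b_l|$, it gives
\begin{equation}\label{size}
X_\varphi(\lambda)=O\big(\rho^2\tau_i(C_0\rho)\big)\qquad(|\lambda|\le\rho).
\end{equation}

In local estimates, $\tau$ stands for $\tau_i(r)$ with a suitable fixed $r$. We
write $\sum'$ for $|\Aut\Lambda|^{-1}$ times the sum over the frames at
$r'$-interior indices, where $r'$ is fixed and large enough for the summand to
be defined and for $\tau\le\sqrt\varepsilon$ to hold. Then $\sum'\tau^2=O(Z)$.
If the summand is $O(\tau^2)$, then by \eqref{boundary} enlarging $r'$, or
replacing $\varphi$ with $\varphi+\mu$, changes the sum by $o(Z)$.

Every field $X$ differs by a trivial field from a unique $X^\circ$ whose first
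component vanishes at $0,b_1,\dots,b_n$. A \emph{local form} is a real
quadratic form in finitely many values of $X^\circ$. The coordinates attached
to $\varphi$ and $\varphi+\mu$ differ by translation by $\mu$ and an affine map
within $O(\tau)$ of the identity. Therefore, on any fixed finite set,
\begin{equation}\label{cocycle}
X_{\varphi+\mu}=(T_\mu X_\varphi)^\circ+O(\tau^2),\qquad
J_{\varphi+\mu}=J_\varphi+O(\tau).
\end{equation}
Let $\xi(X)$ be the vector consisting of all the
$\partial_{b_l}\partial_{b_m}u(0)$ and of $s(0)-\sym\nabla u(0)$. It depends
only on $X^\circ$. Conversely, summing differences expresses $X^\circ(\lambda)$
as a finite linear combination of the $\xi(T_\mu X)$, with coefficients of
total size polynomial in $|\lambda|$.

\begin{lemma}\label{measure}
After passing to a subsequence, there are finite positive measures $m_0$ and
$m_1$, carried by the wave flexes and quadratic fields with $|\xi|=1$, such that
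\[
\lim\frac1Z\fsum J_\varphi^p\,Q(X_\varphi)=\int Q\,dm_p
\]
for $p\in\{0,1\}$ and every local form $Q$. Moreover, $m_0\ne0$.
\end{lemma}

\begin{proof}
By a diagonal argument, we may assume that
\[
\lim\frac1Z\fsum J_\varphi^p\,\xi(X_{\varphi+\mu})\,\xi(X_\varphi)^T
\]
exists for all $\mu\in\Lambda$. By \eqref{cocycle} and the shift invariance of
$\sum'$, it is a positive definite matrix-valued function of $\mu$. Bochner's
theorem writes it as
$\int e^{\ii k\cdot\mu}\sum_l\zeta_l(k)\zeta_l(k)^*\,d\sigma(k)$, where
$\sigma$ is a finite measure on $\R^n/2\pi\Lambda^*$ and the $\zeta_l$ are
finitely many square-integrable vector functions. The limit for a local form
$Q$ is obtained by substituting $\zeta_l(k)e^{\ii k\cdot\mu}$ for
$\xi(T_\mu X)$ in any expression for $Q$, summing over $l$, and integrating.

If $E_j$ has label $e\in\Phi$, then $-K_{ij}$ equals both
$J_\varphi\kappa\gamma_e(X_\varphi)+O(\tau^2)$ and $F_{ij}+O(\tau^2)$. Hence
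$\sum'|\gamma_e(X_\varphi)|=O(Z)$, and since
$\gamma_e(X_\varphi)=O(\sqrt\varepsilon)$, we get
$\sum'\gamma_e(X_\varphi)^2=o(Z)$. Every linear relation among the
$\xi(T_\mu X)$ that holds for all flexes is a finite combination of translates
of the $\gamma_e$, and these relations form a space of countable dimension. So
for almost every $k$, each sequence $\zeta_l(k)e^{\ii k\cdot\mu}$ satisfies all
of them. By extension of linear functionals, it equals $\xi(T_\mu X)$ for some
flex $X$.

Then $(T_\mu-e^{\ii k\cdot\mu})X$ is trivial for every $\mu$. If $k\ne0$, choose
$\mu$ with $e^{\ii k\cdot\mu}\ne1$. The operator $T_\mu-e^{\ii k\cdot\mu}$ is
invertible on trivial fields, since $T_\mu$ is unipotent there. After
subtracting a trivial field, we may thus assume that it annihilates $X$. For
any other $\mu'$ it then annihilates the trivial field
$(T_{\mu'}-e^{\ii k\cdot\mu'})X$, which must vanish. Thus $X$ is a wave.

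If $k=0$, we treat the real and imaginary parts separately. Modulo trivial
fields, each has the form $X_\Gamma+(0,S)$ with $S$ constant, and the flex
condition and (L2) give $S=0$. Normalizing all these fields to have $|\xi|=1$
produces the measures $m_p$.

It remains to show that $m_0\ne0$. For $\rho\ge1$ and $|y_i-y_j|\le\rho$ we have
$\|A_i-A_j\|=O(\rho^2\tau_i(C\rho))$, by Lemma~\ref{chain} if it applies and
trivially if it does not. Since $\sum_i\tau_i(C\rho)^2=O(\rho^nZ)$, the pairs
at distances between $\rho/2$ and $\rho$ contribute $O(Z/\rho)$ to $Z$. By this
and \eqref{boundary}, at least half of $Z$ comes from interior indices $i$ and
bounded distances. Hence the local form
$\sum_{|\lambda|\le r}\|s(\lambda)-s(0)\|^2$ has positive integral against
$m_0$ when $r$ is large.
\end{proof}

The next lemma removes the indefinite term from Proposition~\ref{quadratic}.

\begin{lemma}\label{null}
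For $p\in\{0,1\}$, the integral of $N_p(\Gamma)\,dm_p$ over the quadratic
fields is zero.
\end{lemma}

\begin{proof}
Let $\Theta_l(\varphi)=G_\varphi^{-1}G_{\varphi+b_l}-I$. It is the value on
$X_\varphi$ of the linear map $\Theta_l(X)=\nabla u(b_l)-\nabla u(0)$. The
product $(I+\Theta_l(\varphi))(I+\Theta_m(\varphi+b_l))$ is symmetric in $l$
and $m$, and $J_{\varphi+b_l}=J_\varphi\det(I+\Theta_l(\varphi))$. Taking
differences along frames, we obtain
\begin{equation}\label{div}
\partial_{b_l}(J^p\Theta_m)-\partial_{b_m}(J^p\Theta_l)
=J_\varphi^p\,(Q_{lm}-Q_{ml})(X_\varphi)+O(\tau^3),
\end{equation}
where $Q_{lm}(X)=\big(p\tr\Theta_l(X)-\Theta_l(X)\big)\Theta_m(T_{b_l}X)$.

Multiply \eqref{div} by a $(1/R)$-Lipschitz cutoff that vanishes within a
suitable fixed distance $r$ of the bad centers and equals $1$ beyond distance
$r+R$. Sum over frames, and sum by parts on the left. The left side is then
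bounded by $O(1/R)$ times the sum of the $\tau_i$ within distance $R+O(1)$ of
the bad centers. By \eqref{sums}, this is $O(Z/R)+O_R(\sqrt\varepsilon\,Z)$. On
the right, removing the cutoff costs $o(Z)$ by \eqref{boundary}. Passing to the
limit and then letting $R\to\infty$ gives $\int(Q_{lm}-Q_{ml})\,dm_p=0$.

On a wave, $\Theta_l=(z_l-1)\nabla u(0)$ with $z_l=e^{\ii k\cdot b_l}$. Since
$(\bar z_l-1)z_l(z_m-1)$ is symmetric in $l$ and $m$, waves contribute nothing.
On $X_\Gamma$ we have $\Theta_l=\Gamma_{b_l}$. By bilinearity, the matrix
\[
(p\tr\Gamma_x-\Gamma_x)\Gamma_y-(p\tr\Gamma_y-\Gamma_y)\Gamma_x
\]
therefore has integral zero for all $x,y$. Take $x=x_l$ and $y=x_m$ from an
orthonormal basis, and sum the $(l,m)$ entries. The result is $-N_p(\Gamma)$.
\end{proof}

\begin{lemma}\label{lower}
We have $\liminf D/Z\ge\int(q+g)\,dm_1$.
\end{lemma}

\begin{proof}
Fix a large power of two $r$. Let $U^{(r)}$ and the local form $q^{(r)}$ be
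obtained from $U$ and $q$ by evaluating on $X^\circ$ and keeping only the terms
with $|\lambda|\le r$. By \eqref{HPZ} and \eqref{boundary}, the indices that
are not sufficiently interior contribute at least $-o(Z)$ to $D=\sum_iH_i$. For
the other indices, we estimate $H_i$ in the coordinates defining $X_\varphi$,
whose Jacobian is $J_\varphi$.

By \eqref{kernel}, the terms $-K_{ij}$ for which $E_j$ has no label
$|\lambda|\le r$ add up to at least $-O(Z_i/r)$. If $E_j$ has such a label,
then by \eqref{psi},
\[
-K_{ij}/J_\varphi=q_\lambda(X_\varphi)
+\mathbf 1_\Phi(\lambda)\,\kappa\det\Abar\;\big(|\Abar^{-1}z|-1\big)+O_r(\tau^3).
\]
For $\lambda=e\in\Phi$, write the two matrices as $\Abar\pm d$, and let $\nu$
be the unit normal of a separating hyperplane. Then
\[
|\Abar\nu|\,|\Abar^{-1}z|\ge\nu\cdot z
\ge\tfrac12\big(|\Abar\nu+d\nu|+|\Abar\nu-d\nu|\big).
\]
In particular $\nu\cdot e\ge1-O(\tau)$, so $\nu=e+O(\sqrt\tau)$. Expanding the
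right side gives
\[
|\Abar^{-1}z|-1\ge\tfrac12|(de)_\perp|^2-O(\tau^{5/2}).
\]
As $d=(s(e)-s(0))/2$, the gap terms add up to at least
$g(X_\varphi)-O(\tau^{5/2})$.

To handle $W$, let $Y_i(r)=\sum_\rho\rho^{-n}\tau_i(C\rho)$, where $\rho$ runs
over the powers of two with $\rho\ge r$. By \eqref{sums} and Minkowski's
inequality, $\sum_iY_i(r)^2=O(Z/r^n)$. We claim that on $\cell$,
\begin{equation}\label{Wexp}
W-1=U^{(r)}_{X_\varphi}+O_r(\tau^2)+O(Y_i(r)).
\end{equation}
Compare $W$ term by term with $\sum_\lambda a(x-\lambda)=1$. The labels
$|\lambda|\le r$ give the first two terms on the right. Let $\rho_*>r$ be the
first power of two at which the hypothesis of Lemma~\ref{chain} fails. For
$r<\rho<\rho_*$, the labels with $\rho/2<|\lambda|\le\rho$ contribute
$O(\rho^{-n}\tau_i(C\rho))$, by \eqref{size} and the rapid decay of $a$. All
remaining ellipsoids and lattice points contribute $O(\rho_*^{-n-2})$, which is
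$O(\rho_*^{-n}\tau_i(C\rho_*))$ by the choice of $\rho_*$. This proves
\eqref{Wexp}.

In the same way, $U^{(r)}_{X_\varphi}=O(Y_i(1))$ on $\cell$, uniformly in $r$.
Also, in our coordinates $\cell_i$ contains all of $\cell$ apart from a set of
measure $o(1)$. Square \eqref{Wexp}, apply the Cauchy--Schwarz inequality to
the cross term, and sum. Together with the estimates for $K_{ij}$, this gives
\[
D\ge\fsum J_\varphi\,(q^{(r)}+g)(X_\varphi)-O(Z/r)-o(Z),
\]
where the constant in $O(Z/r)$ is independent of $r$. Apply
Lemma~\ref{measure} and let $r\to\infty$. The fields $X^\circ$ that occur in
$m_1$ have uniform polynomial growth, so $q^{(r)}\to q$ uniformly on them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{periodic}]
Combine \eqref{contra} with Lemmas~\ref{lower} and~\ref{null} and
Propositions~\ref{waves} and~\ref{quadratic}. We find that
\[
0\ge\int_{\text{waves}}g\,dm_1+\frac\kappa8\int_{\text{quadratic}}
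\sum_{e\in\Phi}\big|(\Gamma_e^Te)_\perp\big|^2\,dm_1.
\]
Hence $m_1$ is carried by the space $\mathcal L$ of fields $X_\Gamma$ with
$\Gamma(x,y)=(x\cdot y)\ell$. Among waves and quadratic fields, $\mathcal L$ is
the zero set of the non-negative local form
\[
Q(X)=\operatorname{dist}\big(\xi(X),\xi(\mathcal L)\big)^2
+\sum_l|\xi(T_{b_l}X)-\xi(X)|^2.
\]
Since $J_\varphi$ is bounded below, $\int Q\,dm_1=0$ implies $\int Q\,dm_0=0$.
Thus $m_0$ is carried by $\mathcal L$ as well. But $N_0$ is positive definite on
$\mathcal L$, so Lemma~\ref{null} forces $m_0=0$. This contradicts
Lemma~\ref{measure}.
\end{proof}

\section{The range of validity}\label{open}

We have not found the best constant in Corollary~\ref{round}. Balls that are
smaller by a factor of $\sqrt2-1$ fit into the deep holes of $\Lambda$, so
$\varepsilon<\sqrt2$. For congruent ellipsoids, the construction of \cite{BK}
shows that there is also a finite threshold.

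\begin{question}
How elongated must an ellipsoid in $\R^8$ or $\R^{24}$ be before its congruent
copies can pack more densely than balls?
\end{question}

Condition (2) of Theorem~\ref{main} has an affinely invariant form: any two
ellipsoids whose concentric dilates by $1/\varepsilon$ meet should satisfy
$\|A_i^{-1}A_j\|\le1+\varepsilon$.

\begin{question}
Is there an absolute $\varepsilon>0$ for which this condition alone implies
that a periodic packing of ellipsoids in $\R^8$ or $\R^{24}$ has density at
most $\Delta_n$?
\end{question}

Our argument does not reach this statement. Besides using condition~(1) to
control the tails of the kernel, we needed bounds on the volumes of the
ellipsoids in the last step, to pass from $m_1$ to $m_0$. That step excludes
the deformations $x\mapsto x+|x|^2\ell/2$, along which the second variation
vanishes.

\end{document}
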